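# A short proof of the Julia-Wolff-Carathéodory theorem for infinitesimal generators in the unit ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We deduce the Abate-Raissy theorem on angular derivatives of infinitesimal generators in $B^n\subset\mathbb C^n$ from the Schwarz-Pick lemma and Montel's theorem, by means of a single rescaling. The argument covers all exponents $0<\gamma\le 1/2$ at once, and shows that the Hölder hypothesis previously required for $\gamma=1/2$ is superfluous.

## 0. Introduction

A holomorphic self-map of the unit disk $\Delta$ can behave wildly near a given boundary point. However, a mild condition on the speed at which its values reach the boundary already gives it a derivative there:

**Theorem 0.1:** (Julia-Wolff-Carathéodory) *Let $f\colon\Delta\to\Delta$ be holomorphic, take $\sigma\in\partial\Delta$, and suppose that $\alpha=\liminf_{\zeta\to\sigma}(1-|f(\zeta)|)/(1-|\zeta|)$ is finite. Then there is $\tau\in\partial\Delta$ such that, as $\zeta\to\sigma$ non-tangentially,*
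$$f(\zeta)\to\tau,\qquad \frac{\tau-f(\zeta)}{\sigma-\zeta}\to\alpha\bar\sigma\tau,\qquad f'(\zeta)\to\alpha\bar\sigma\tau .$$

See [A] for the history of this result. Rudin [R, Section 8.5] extended it to the unit ball $B^n$, where each entry of the Jacobian matrix needs its own weight, and where cones are replaced by two wider kinds of approach to a point $p\in\partial B^n$.

The first is given by the *Korányi regions*
$$K(p,M)=\{z\in B^n : |1-\langle z,p\rangle|<M(1-\|z\|)\},\qquad M>1 .$$
A map bounded on each of them is called *$K$-bounded* at $p$.

For the second, consider a continuous curve $\sigma\colon[0,1)\to B^n$ tending to $p$, and put $\sigma_p=\langle\sigma,p\rangle$. The curve is *special* if $\|\sigma-\sigma_p\,p\|^2=o(1-|\sigma_p|^2)$ as $t\to1^-$, and *restricted* if $|1-\sigma_p|<M(1-|\sigma_p|)$ for some $M>1$. A map has *restricted $K$-limit* $L$ at $p$ when it tends to $L$ along every curve having both properties.

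Our subject is the counterpart of Rudin's theorem for vector fields. Let $\{\varphi_t\}_{t\ge0}$ be a continuous one-parameter semigroup of holomorphic self-maps of $B^n$, with $\varphi_0=\mathrm{id}$. It is the flow of its *infinitesimal generator*, the holomorphic map $G\colon B^n\to\mathbb C^n$ given by $G(z)=\lim_{t\to0^+}(\varphi_t(z)-z)/t$. In this setting Julia's lemma is due to Elin, Reich and Shoikhet:

**Theorem 0.2:** ([ERS]) *Let $G$ be an infinitesimal generator on $B^n$, and let $p\in\partial B^n$ satisfy $G(tp)\to O$ as $t\to1^-$. If either side of*
$$\liminf_{t\to1^-}\operatorname{Re}\frac{\langle G(tp),p\rangle}{t-1}=2\sup_{z\in B^n}\operatorname{Re}\left[\frac{\langle G(z),z\rangle}{1-\|z\|^2}-\frac{\langle G(z),p\rangle}{1-\langle z,p\rangle}\right]\tag{0.1}$$
*is less than $+\infty$, then the equality holds.*

In that case $p$ is called a *boundary regular null point* of $G$, and the number (0.1) is its *dilation*. We quote Theorem 0.2 only to fix this terminology: the part we need is reproved below.

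The derivatives of $G$ at such a point were studied by Bracci and Shoikhet [BS], and then by Abate and Raissy [AR]. We shall prove the following statement, which contains both main theorems of [AR].

**Theorem 0.3:** *Let $G$ be an infinitesimal generator on $B^n$, and fix $p\in\partial B^n$ and $0<\gamma\le1/2$. Suppose that*
$$\frac{\langle G(z),p\rangle}{\langle z,p\rangle-1}\qquad\text{and}\qquad\frac{G(z)-\langle G(z),p\rangle p}{(1-\langle z,p\rangle)^\gamma}$$
*are $K$-bounded at $p$. Then $G$ has a boundary regular null point at $p$; call $\beta$ its dilation. For all vectors $v,v_1,v_2$ orthogonal to $p$, the functions*

- (i) $\langle G(z),p\rangle/(\langle z,p\rangle-1)$,
- (ii) $\langle G(z),v\rangle/(1-\langle z,p\rangle)^\gamma$,
- (iii) $\langle dG_z(p),p\rangle$,
- (iv) $(1-\langle z,p\rangle)^{1-\gamma}\langle dG_z(p),v\rangle$,
- (v) $\langle dG_z(v),p\rangle/(1-\langle z,p\rangle)^\gamma$,
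- (vi) $(1-\langle z,p\rangle)^{1/2-\gamma}\langle dG_z(v_1),v_2\rangle$

*are $K$-bounded at $p$. Moreover* (i) *and* (iii) *have restricted $K$-limit $\beta$ at $p$, while* (ii), (iv) *and* (v) *have restricted $K$-limit $0$.*

Powers are taken with the principal branch. Using powers of $\langle z,p\rangle-1$ instead, as in [AR], only introduces constant factors of modulus one.

For $\gamma=1/2$, the $K$-boundedness and the limits of (i) and (iii) are in [BS]. Abate and Raissy proved the whole statement for $\gamma<1/2$. They also proved it for $\gamma=1/2$ when $p$ is a *Hölder boundary null point*. This means that, for some $\alpha>0$, the function (i) equals $\beta+o((1-t)^\alpha)$ along every special restricted curve with $\sigma_p(t)\equiv t$. To our knowledge the case $\gamma=1/2$ is new without this condition, which is not automatic (Example 1.2).

The only earlier proof we know is the one in [AR], outlined also in [Ra]. It treats the six functions in turn, with four Cauchy integral estimates, two computations along specially designed curves, and a further computation for $\gamma=1/2$. It relies on Theorem 0.2, on the Čirka-Rudin version of Lindelöf's theorem, and on a theorem of [BCD]. Our proof assumes none of these three results. We blow up the ball at $p$, so that the hypotheses produce a normal family; this gives all six bounds. In the limit Julia's inequality becomes an equality on the complex normal line. Its tangential derivatives must then vanish there, and all the remaining limits follow.

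**Remark 0.4:** Several ingredients are borrowed. Studying boundary limits through dilations and normal families goes back to Montel [M]. The anisotropic dilations are those of Pinchuk's scaling method [P], and Arosio and Fiacchi [AF] have used scaling in their Julia-Wolff-Carathéodory theorem for maps between convex domains of finite type. Step 1 below is essentially the argument of [ERS]. Testing Julia's inequality at points $(1-s,s^{1-\gamma}u)$, and expanding it in a tangential variable, are ideas from [AR]. What we add is to pass to the limit first, over a whole half-plane, where the expansion equates a holomorphic function with an antiholomorphic one.

## 1. Proofs

Apart from elementary function theory we use only the Schwarz-Pick lemma [R, Theorem 8.1.4]: for every holomorphic $f\colon B^n\to B^n$ and all $z,y\in B^n$,
$$\frac{|1-\langle f(z),f(y)\rangle|^2}{(1-\|f(z)\|^2)(1-\|f(y)\|^2)}\le\frac{|1-\langle z,y\rangle|^2}{(1-\|z\|^2)(1-\|y\|^2)}.\tag{1.1}$$

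*Proof of Theorem 0.3.* After a unitary change of coordinates, $p=e_1$. Write $z=(z_1,z')$ and $G=(G_1,G')$, and set
$$g(z)=\frac{G_1(z)}{z_1-1},\qquad h(z)=\frac{G'(z)}{(1-z_1)^\gamma},\qquad\beta=\liminf_{t\to1^-}\operatorname{Re}g(te_1).$$
By hypothesis $g$ and $h$ are $K$-bounded, and in particular they are bounded on the radius $[0,1)e_1$. Hence $G(te_1)\to O$ and $\beta$ is finite. That is, $e_1$ is a boundary regular null point with dilation $\beta$.

**Step 1: Julia's inequality.** For $f=\varphi_t$, (1.1) is an equality at $t=0$. Taking the logarithmic derivative there gives
$$\operatorname{Re}\left[\frac{\langle G(z),z\rangle}{1-\|z\|^2}+\frac{\langle G(y),y\rangle}{1-\|y\|^2}\right]\le\operatorname{Re}\frac{\langle G(z),y\rangle+\langle z,G(y)\rangle}{1-\langle z,y\rangle}.$$
For $y=te_1$ the second term in the brackets is $-tg(te_1)/(1+t)$. Letting $t\to1^-$ along a sequence realizing $\beta$, we find
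$$\operatorname{Re}\left[\frac{\langle G(z),z\rangle}{1-\|z\|^2}+g(z)\right]\le\frac\beta2 .$$
(At $z=te_1$ this bracket is $g(te_1)/(1+t)$, so both sides of (0.1) equal $\beta$.) Multiplying by $1-\|z\|^2$ we obtain, for all $z\in B^n$,
$$\operatorname{Re}\Big[g(z)\big(1-\bar z_1-\|z'\|^2\big)+(1-z_1)^\gamma\langle h(z),z'\rangle\Big]\le\frac\beta2\big(1-\|z\|^2\big).\tag{1.2}$$

**Step 2: rescaling.** Let $S=\{(w,u)\in\mathbb C\times\mathbb C^{n-1}: 2\operatorname{Re}w>\|u\|^2\}$, with $u=(u_2,\dots,u_n)$. For $s>0$ put
$$T_s(w,u)=(1-sw,\sqrt s\,u),\qquad g_s=g\circ T_s,\qquad h_s=h\circ T_s .$$
If $z=T_s(w,u)$ then
$$|1-z_1|=s|w|,\qquad 1-\|z\|^2=s\big(2\operatorname{Re}w-\|u\|^2-s|w|^2\big).\tag{1.3}$$
So, given a compact subset of $S$, its images under $T_s$ lie in one fixed Korányi region for all small $s$, and $g_s,h_s$ are uniformly bounded on it. By Montel's theorem, every sequence $s\to0^+$ has a subsequence along which
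$$g_s\to a,\qquad h_s\to b\tag{1.4}$$
locally uniformly on $S$, together with their derivatives, for some holomorphic $a\colon S\to\mathbb C$ and $b\colon S\to\mathbb C^{n-1}$.

**Step 3: the limits on the normal line.** Let $\kappa=\lim_{s\to0^+}s^{1/2-\gamma}$, so that $\kappa=0$ if $\gamma<1/2$ and $\kappa=1$ if $\gamma=1/2$. We claim that any limits $a,b$ as in (1.4) satisfy
$$a(w,O)=\beta,\qquad b(w,O)=O,\qquad\kappa\,\frac{\partial a}{\partial u_j}(w,O)=0\tag{1.5}$$
for $\operatorname{Re}w>0$ and $j=2,\dots,n$.

For real $w>0$ the point $T_s(w,O)$ tends to $e_1$ along the radius. Thus $a(w,O)$ and $b(w,O)$ are bounded for $w\in(0,+\infty)$, and $\operatorname{Re}a(1,O)\ge\beta$.

Fix $(w,u)\in S$, and apply (1.2) at $z=T_s(w,s^{1/2-\gamma}u)=(1-sw,s^{1-\gamma}u)$. Dividing by $s$ and passing to the limit, we get
$$\operatorname{Re}\Big[a(w,\kappa u)\big(\bar w-\kappa\|u\|^2\big)+w^\gamma\langle b(w,\kappa u),u\rangle\Big]-\frac\beta2\big(2\operatorname{Re}w-\kappa\|u\|^2\big)\le0.\tag{1.6}$$

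For $u=O$, after division by $|w|^2$, this says that the holomorphic function $(a(w,O)-\beta)/w$ has non-positive real part on the right half-plane. Its real part at $w=1$ is non-negative, so the function is constant by the maximum principle. Letting $w\to+\infty$ along the reals shows that the constant is $0$. Hence $a(w,O)\equiv\beta$.

Consequently, for each $w$ the left-hand side of (1.6) vanishes at $u=O$, and so it has a maximum there. Its $\partial/\partial\bar u_j$ derivative at $u=O$ is therefore zero:
$$\kappa\,w\,\overline{\frac{\partial a}{\partial u_j}(w,O)}+w^\gamma b_j(w,O)=0 .$$
Equivalently,
$$\frac{b_j(w,O)}{w^{1-\gamma}}=-\kappa\,\overline{\frac{\partial a}{\partial u_j}(w,O)}.\tag{1.7}$$
The left-hand side is holomorphic in $w$ and the right-hand side is antiholomorphic, so both are constant. Letting $w\to+\infty$ along the reals, we see again that the constant is $0$. This proves (1.5).

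**Step 4: back to the ball.** By linearity we may take $v,v_1,v_2$ among $e_2,\dots,e_n$. By the chain rule, at $z=T_s(w,u)$ the functions in the statement are then the components of
$$\begin{aligned}
&\text{(i)}& g&=g_s,\\
&\text{(ii)}& h&=h_s,\\
&\text{(iii)}& \frac{\partial G_1}{\partial z_1}&=g_s+w\frac{\partial g_s}{\partial w},\\
&\text{(iv)}& (1-z_1)^{1-\gamma}\frac{\partial G'}{\partial z_1}&=-\gamma h_s-w\frac{\partial h_s}{\partial w},\\
&\text{(v)}& (1-z_1)^{-\gamma}\frac{\partial G_1}{\partial z_j}&=-s^{1/2-\gamma}\,w^{1-\gamma}\frac{\partial g_s}{\partial u_j},\\
&\text{(vi)}& (1-z_1)^{1/2-\gamma}\frac{\partial G'}{\partial z_j}&=w^{1/2}\frac{\partial h_s}{\partial u_j},
\end{aligned}\tag{1.8}$$
where the left-hand sides are evaluated at $z$ and the right-hand sides at $(w,u)$.

Let $z^k\to e_1$ inside some $K(e_1,M)$. Put $s_k=|1-z_1^k|$ and write $z^k=T_{s_k}(w^k,u^k)$. By (1.3) we have $|w^k|=1$ and $2\operatorname{Re}w^k-\|u^k\|^2\ge1/M$, and these two conditions define a compact subset of $S$. Passing to a subsequence, we may assume that $(w^k,u^k)\to(w^*,u^*)\in S$ and that (1.4) holds along $s_k$. Along this subsequence all six expressions in (1.8) have finite limits.

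This proves the $K$-boundedness. Indeed, a continuous function on $B^n$ that is unbounded on $K(e_1,M)$ tends to infinity along some sequence in $K(e_1,M)$. Such a sequence must converge to $e_1$, the only point of $\partial B^n$ in the closure of $K(e_1,M)$.

Finally, let $z^k=\sigma(t_k)$, where $\sigma$ is special and restricted and $t_k\to1^-$. Since $\sigma$ is special, $1-\|z^k\|^2\sim1-|z^k_1|^2$. Since it is also restricted, the points $z^k$ lie in a Korányi region, and we can extract a subsequence as above. Moreover
$$\|u^k\|^2=\frac{\|(z^k)'\|^2}{|1-z_1^k|}\le\frac{2\,\|(z^k)'\|^2}{1-|z_1^k|^2}\to0,$$
so $u^*=O$. By (1.5), $\partial a/\partial w$ and $\partial b/\partial w$ vanish at $(w^*,O)$, and the expressions (i)–(v) in (1.8) tend along the subsequence to
$$\beta,\quad O,\quad\beta,\quad O,\quad0$$
respectively. Every sequence $t_k\to1^-$ has such a subsequence, so these are the limits along $\sigma$. $\square$

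**Remark 1.1:** When $\gamma=1/2$ and $u\ne O$, the curve $s\mapsto(1-s,s^{1-\gamma}u)$ is not special, and this is what leads to the Hölder condition in [AR]. It causes no trouble here, because (1.4) holds on all of $S$. Its only effect is that the right-hand side of (1.7) is not zero from the outset, and it is enough to know that it is antiholomorphic.

We close by checking that for $\gamma=1/2$ Theorem 0.3 applies to generators that fail the Hölder condition.

*Example 1.2:* Let
$$G(z)=\frac{e_1-z}{L(z)},\qquad L(z)=\log\frac2{1-z_1}.$$
In the coordinates $W=2/(1-z_1)$ and $U=z'/(1-z_1)$, the ball becomes $\{\operatorname{Re}W>1+\|U\|^2\}$, and the equation $\dot z=G(z)$ becomes $\dot W=W/\log W$, $\dot U=O$. Since
$$\operatorname{Re}\big(W\,\overline{\log W}\big)=\operatorname{Re}W\,\log|W|+\operatorname{Im}W\,\arg W>0,$$
$\operatorname{Re}W$ increases along trajectories, and hence $|\dot W|\le|W|/\log\operatorname{Re}W(0)$. So trajectories exist and stay in the domain for all positive times, which means that $G$ is an infinitesimal generator.

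With $p=e_1$ and $\gamma=1/2$ we have $g=-1/L$ and $\|h\|\le\sqrt2/|L|$, because $\|z'\|^2\le2|1-z_1|$. Both tend to $0$ at $e_1$, so the hypotheses of Theorem 0.3 hold, with $\beta=0$. On the other hand, $g(te_1)=-1/\log\frac2{1-t}$ is not $o((1-t)^\alpha)$ for any $\alpha>0$. Thus $e_1$ is not a Hölder boundary null point.

## References

[A] M. Abate: **Iteration theory of holomorphic maps on taut manifolds.** Mediterranean Press, Rende, 1989.

[AR] M. Abate, J. Raissy: *A Julia-Wolff-Carathéodory theorem for infinitesimal generators in the unit ball.* Trans. Amer. Math. Soc. **368** (2016), 5415–5431.

[AF] L. Arosio, M. Fiacchi: *The Julia-Wolff-Carathéodory theorem in convex finite type domains.* arXiv:2407.09199, 2024.

[BCD] F. Bracci, M.D. Contreras, S. Díaz-Madrigal: *Pluripotential theory, semigroups and boundary behavior of infinitesimal generators in strongly convex domains.* J. Eur. Math. Soc. **12** (2010), 23–53.

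[BS] F. Bracci, D. Shoikhet: *Boundary behavior of infinitesimal generators in the unit ball.* Trans. Amer. Math. Soc. **366** (2014), 1119–1140.

[ERS] M. Elin, S. Reich, D. Shoikhet: *A Julia-Carathéodory theorem for hyperbolically monotone mappings in the Hilbert ball.* Israel J. Math. **164** (2008), 397–411.

[M] P. Montel: *Sur les familles de fonctions analytiques qui admettent des valeurs exceptionnelles dans un domaine.* Ann. Sci. École Norm. Sup. **29** (1912), 487–535.

[P] S. Pinchuk: *The scaling method and holomorphic mappings.* Proc. Symp. Pure Math. **52**, Part 1 (1991), 151–161.

[Ra] J. Raissy: *The Julia-Wolff-Carathéodory theorem and its generalizations.* arXiv:1501.03266, 2015.

[R] W. Rudin: **Function theory in the unit ball of $\mathbb C^n$.** Springer, Berlin, 1980.
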